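# A short proof of Kovařík's threshold expansion and time decay for two-dimensional magnetic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovařík proved that the total flux determines the low-energy behaviour of the resolvent, and the local decay of the unitary group, for magnetic Schrödinger operators in the plane. We give a short proof of these results for every flux and under weaker decay assumptions. The threshold singularity is read off from the Aharonov–Bohm propagator. One resolvent identity between bounded operators then transfers it to the given operator. For non-integer flux the weights we obtain are optimal.

## 1. Introduction

Let $(r,\theta)$ be polar coordinates on $\mathbb R^2$, let $\rho=1+r$, and put
$$L^2_a=\{u:\rho^au\in L^2\},\qquad \mathcal B_a=\mathcal B(L^2_a,L^2_{-a}),\qquad \|X\|_a=\|\rho^{-a}X\rho^{-a}\|_{L^2\to L^2}.$$
Adjoints refer to the $L^2$ pairing, and $|u\rangle\langle u|$ is the operator $f\mapsto\langle f,u\rangle u$. We study
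$$H=(i\nabla+A)^2+V,\qquad R(z)=(H-z)^{-1},\qquad P_c=1_{[0,\infty)}(H).$$
Let $B=\operatorname{curl}A$, $\alpha=\frac1{2\pi}\int B$ and $\mu=\operatorname{dist}(\alpha,\mathbb Z)$. For $0\le\arg z\le\pi$ we use the following notation.

| | $\mu>0$ | $\mu=0$ |
|---|---|---|
| $\omega(z)$ | $z^\mu$ | $1/\log z$ |
| $w(t)$ | $(2+\lvert t\rvert)^{-1-\mu}$ | $(2+\lvert t\rvert)^{-1}\log^{-2}(2+\lvert t\rvert)$ |
| $c_\mu$ | $4^{-1-\mu}\,\Gamma(1+\mu)^{-2}\,(i-\cot\pi\mu)$ | $1/\pi$ |
| $k_\mu$ | $\frac i\pi\sin(\pi\mu)\,e^{i\pi\mu/2}\,\Gamma(1+\mu)$ | $-i$ |

### Known results

Kovařík [K, Theorems 2.3, 2.4, 2.5 and 2.7] makes these assumptions:

- $|\partial^\gamma B|\le C_\gamma\rho^{-b-|\gamma|}$ for some $b>4$ and all $\gamma$;
- $V$ is bounded and decays faster than $\rho^{-3}$;
- $H$ has no positive eigenvalues;
- $\|R(\lambda+i0)\|_a$ stays bounded as $\lambda\to0$, for some $a>1/2$.

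His conclusions are
$$R(\lambda+i0)=F_0+\omega(\lambda)F_1+o(|\omega(\lambda)|),\qquad\lambda\to0,\tag{1}$$
in $\mathcal B_s$ for $s>3/2$, and
$$e^{-itH}P_c=k_\mu\,w(t)\,F_1+o(w(t)),\qquad t\to+\infty,\tag{2}$$
in $\mathcal B_s$ for $s>5/2$.

His proof follows the scheme of Jensen and Kato [JK], with the reference operator
$$\widetilde H=(i\nabla+\widetilde A)^2,\qquad \widetilde A=\min(1,r)A_\alpha,\qquad A_\alpha=\alpha r^{-2}(-x_2,x_1).$$
Let $G_0,G_1$ be the coefficients in (1) for $\widetilde H$, and let $T=H-\widetilde H$ in a suitable gauge. For $\alpha\ne0$ and $\mu<1/2$ he also obtains
$$F_0=(1+G_0T)^{-1}G_0,\qquad F_1=(1+G_0T)^{-1}G_1(1+TG_0)^{-1}.\tag{3}$$

Most of [K], namely Sections 5–7 and three appendices, is devoted to expanding the resolvent of $\widetilde H$ and its gradient. This requires matching Kummer and Bessel functions, with estimates uniform in the angular momentum, separately for each sign of $\lambda$. The case $\alpha=0$ is quoted from Murata [M]. The later paper [K2] uses the same reference operator.

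Two related works start from the Aharonov–Bohm operator $(i\nabla+A_\alpha)^2$ and expand its resolvent in Bessel series. Grillo and Kovařík [GK] add a compactly supported potential and use super-exponential weights. Christiansen, Datchev and Yang [CDY] obtain complete expansions of the cut-off resolvent for several Aharonov–Bohm poles. Neither treats polynomially decaying perturbations in polynomially weighted spaces. I know of no proof of (1)–(3) other than that of [K], refined in [K2].

### Results

We assume that $A$, $\operatorname{div}A$ and $V$ are real and bounded, and that for some $\alpha\in\mathbb R$
$$|A-A_\alpha|+|\operatorname{div}A|+|V|\le Cr^{-\beta}\quad(r\ge1),\qquad\text{with }\beta>2+\mu.\tag{H}$$
Then $H$ is self-adjoint on $H^2(\mathbb R^2)$, with essential spectrum $[0,\infty)$. Call $\lambda_0\ge0$ *regular* if, for some $a$,
$$\liminf_{z\to\lambda_0,\ \operatorname{Im}z>0}\|R(z)\|_a<\infty .$$
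A *half-disc at* $\lambda_0$ is a set $\{|z-\lambda_0|\le\varepsilon,\ \operatorname{Im}z\ge0\}$ with $\varepsilon>0$.

**Theorem 1.** *Assume (H), let $0$ be regular, and let $s>1+\mu$. Then $R(z)$ extends continuously in $\mathcal B_s$ to a half-disc at $0$, and*
$$R(z)=F_0+\omega(z)F_1+o(|\omega(z)|)\quad(z\to0),\qquad F_1=c_\mu\sum_{m\in\mathbb Z,\ |m-\alpha|=\mu}|\psi_m\rangle\langle\psi_m|.$$
*The one or two functions $\psi_m\in L^2_{-s}$ are linearly independent solutions of $H\psi=0$. If $\mu>0$, then $\psi_m-r^\mu e^{im\theta}\in L^2_{-a}$ for all $a>1$.*

**Theorem 2.** *Assume in addition that $|\partial^\gamma A|\le C_\gamma\rho^{-1-|\gamma|}$ for all $\gamma$, and that $H$ has no positive eigenvalues. Then (2) holds in $\mathcal B_s$ for every $s>1+\mu$.*

**Corollary 3.** *Under the assumptions of [K], the expansions (1) and (2) hold for all $s>1+\mu$, in particular for all $s>3/2$. If $\alpha\neq0$, then (3) holds in any gauge satisfying (H), including when $\mu=1/2$.*

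For $\mu>0$ the condition $s>1+\mu$ is optimal, because $\psi_m\notin L^2_{-1-\mu}$ and so $F_1\notin\mathcal B_{1+\mu}$.

### What is new

The main contribution is the proof. The weaker hypotheses and sharper weights are by-products. There are three simplifications.

1. We expand the reference *propagator* rather than the reference resolvent. Uniformity in the angular momentum then follows from the single bound $|J_\nu(y)|\le2\min(1,y^\nu)$. A Laplace transform treats both signs of the energy at once.
2. We compare the bounded operators $(H+E)^{-1}$ and $(H_0+E)^{-1}$, where $H_0$ is the reference operator. Their difference behaves like a potential of size $\rho^{-\beta}$. This disposes of the singularity of $A_\alpha$ and of the first-order terms together, so no expansion of gradients is needed.
3. A Wiener lemma turns the same resolvent identity into time decay, with no estimates on derivatives of the resolvent near zero.

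The proof of Theorem 1 is Sections 2 and 3. It uses only textbook facts. Theorem 2 also uses two standard results at positive energies, stated in Section 5.

The individual tools are known. The Aharonov–Bohm propagator was used for decay estimates in [FFFP, GK], and Lemma 4 is a norm version of [GK, Theorem 3.1]. Comparing resolvents instead of operators is the Birman–Kato device from scattering theory. Lemma 8 combines the operator-valued Wiener argument of Beceanu and Goldberg [BG] with the tail asymptotics of Chover, Ney and Wainger [CNW].

**Convention.** Decreasing $s$ strengthens the conclusions. We may therefore fix $s$ and $\sigma$ with
$$s>1+\mu,\qquad 1<\sigma\le s,\qquad s+\sigma<\beta,\qquad\text{and }\sigma=s\text{ if }\mu=0 .$$

## 2. The reference operator

Let $H_{AB}$ be the Friedrichs extension of $(i\nabla+A_\alpha)^2$ from $C_c^\infty(\mathbb R^2\setminus\{0\})$. Write $R_{AB}(z)$ for its resolvent and $U(t)=e^{-itH_{AB}}$.

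On functions $f(r)e^{im\theta}$, the operator $H_{AB}$ acts as $-\partial_r^2-r^{-1}\partial_r+\nu^2r^{-2}$ with $\nu=|m-\alpha|$. This is diagonalised by the Hankel transform of order $\nu$. By Weber's integral [DLMF, 10.22.67], the kernel of $iU(t)$ in this channel, with respect to $r'dr'$, is
$$\frac{e^{-i\pi\nu/2}}{2t}\,e^{i(r^2+r'^2)/4t}\,J_\nu\Big(\frac{rr'}{2t}\Big),\qquad t>0.\tag{4}$$
Put
$$\phi_m=r^\mu e^{im\theta},\qquad \Phi=\sum_{|m-\alpha|=\mu}|\phi_m\rangle\langle\phi_m|,\qquad \kappa=\frac{e^{-i\pi\mu/2}}{4^{1+\mu}\pi\,\Gamma(1+\mu)} .$$

**Lemma 4.** *There is $\delta\in(0,\frac12)$ such that, for $t\ge1$,*
$$\|iU(t)-\kappa t^{-1-\mu}\Phi\|_s\le Ct^{-1-\mu-\delta}.$$
*If $\mu>0$, then also $\|U(t)\|_\sigma\le Ct^{-1-\delta}$.*

*Proof.* The weights are radial. Each norm is therefore a supremum over the channels, and in each channel we bound it by the Hilbert–Schmidt norm. Note that $\rho^{\eta-a}\in L^2(r\,dr)$ when $a>1+\eta$.

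The standard bounds $|J_\nu(y)|\le1$ and $|J_\nu(y)|\le(y/2)^\nu/\Gamma(1+\nu)$ [DLMF, 10.14.1, 10.14.4] give $|J_\nu(y)|\le2y^\eta$ for $0\le\eta\le\nu$. Hence (4) has $\mathcal B_a$ norm $O(t^{-1-\eta})$ for $a>1+\eta$, uniformly in $\nu\ge\eta$.

Take $\delta$ small. The choice $\eta=\delta$ proves the second claim. The choice $\eta=\mu+\delta$ proves the first claim in all channels with $\nu\ne\mu$. For $\nu=\mu$, use
$$\Big|J_\mu(y)-\frac{(y/2)^\mu}{\Gamma(1+\mu)}\Big|\le Cy^{\mu+\delta},\qquad |e^{i(r^2+r'^2)/4t}-1|\le Ct^{-\delta}\rho(r)^{2\delta}\rho(r')^{2\delta},$$
with $s>1+\mu+2\delta$. The constant $\kappa$ includes the factor $1/2\pi$ from the angular projection. ∎

For $\operatorname{Im}z>0$ we have $R_{AB}(z)=\int_0^\infty e^{-pt}\,iU(t)\,dt$, where $p=-iz$. Recall that
$$\int_0^\infty(e^{-pt}-1)\,t^{-1-\eta}\,dt=\Gamma(-\eta)\,p^\eta\qquad(0<\eta<1,\ \operatorname{Re}p\ge0).\tag{5}$$
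So, up to an entire function, $\int_1^\infty e^{-pt}t^{-1-\mu}dt$ equals $\Gamma(-\mu)p^\mu$ if $\mu>0$. If $\mu=0$ it equals $-\log p$ up to an entire function, since its derivative is $-e^{-p}/p$. Lemma 4 and the reflection formula for $\Gamma$ now give
$$R_{AB}(z)=\ell(z)\Phi+Y(z),\qquad \ell(z)=\begin{cases}c_\mu z^\mu,&\mu>0,\\-\frac1{4\pi}\log(-iz),&\mu=0.\end{cases}\tag{6}$$
Here $Y$ is an entire function plus the Laplace transform of a function that is $O((1+t)^{-1-\mu-\delta})$ in $\mathcal B_s$. In particular $Y$ is continuous in $\mathcal B_s$ for $\operatorname{Im}z\ge0$, and $Y(z)=Y(0)+O(|z|^{\mu+\delta})$.

Given an energy $\lambda_0\ge0$, we take $H_0=H_{AB}$ as the reference operator, except when $\mu=\lambda_0=0$. In that case we remove the divergence in (6) by a rank-one term:
$$H_0=H_{AB}+\Pi,\qquad\Pi=|\varphi\rangle\langle\varphi|,\qquad\varphi\in C_c^\infty(\{0<r<1\}),\quad\langle\varphi,\phi_\alpha\rangle=1 .$$
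Write $R_0(z)=(H_0-z)^{-1}$.

**Lemma 5.** *$R_0$ extends continuously in $\mathcal B_\sigma$ to a half-disc at $\lambda_0$. If $\lambda_0=0$, then in $\mathcal B_s$*
$$R_0(z)=R_0(0)+\omega(z)G+o(|\omega(z)|),\qquad G=c_\mu\sum_{|m-\alpha|=\mu}|\xi_m\rangle\langle\xi_m|,$$
*with linearly independent $\xi_m\in L^2_{-s}$. If $\mu>0$, then $\xi_m=\phi_m$.*

*Proof.* If $\mu>0$, then $\|U(t)\|_\sigma$ is integrable, which gives continuity, and the expansion is (6). If $\mu=0<\lambda_0$, continuity follows from (6).

Let $\mu=\lambda_0=0$. Put
$$b=1+\langle Y\varphi,\varphi\rangle,\qquad d=1+\langle R_{AB}\varphi,\varphi\rangle=\ell+b,\qquad Z=Y-b\Phi .$$
Then $R_{AB}=d\Phi+Z$ and $\Phi\Pi\Phi=\Phi$. The rank-one resolvent formula becomes
$$R_0=R_{AB}-d^{-1}R_{AB}\Pi R_{AB}=Z-\Phi\Pi Z-Z\Pi\Phi-d^{-1}Z\Pi Z.\tag{7}$$
Here $Z$ is continuous, $Z(z)=Z(0)+O(|z|^\delta)$, and $-1/d\sim4\pi/\log z$. This gives continuity, and the expansion with $G=4\pi Z(0)\Pi Z(0)$.

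The operator $Z=R_{AB}-d\Phi$ is symmetric for $z<0$, hence also at $z=0$. So we may take $\xi_\alpha=2\pi Z(0)\varphi$. It is nonzero because $\langle Z\varphi,\varphi\rangle=-1$. ∎

## 3. Proof of Theorem 1

Fix $E\ge1+\|V\|_\infty$ and put
$$S=(H+E)^{-1},\qquad S_0=(H_0+E)^{-1},\qquad M=S-S_0 .$$

**Lemma 6.** *For every $a\in\mathbb R$, the operators $S$, $\nabla S$, $S_0$ and $1_{r>1}\nabla S_0$ are bounded on $L^2_a$, and $M$ is bounded from $L^2_a$ to $L^2_{a+\beta}$.*

*Proof.* Let $f\in L^2\cap L^2_a$. Take either $u=Sf$ and $\mathcal D=i\nabla+A$, or $u=S_0f$ and $\mathcal D=i\nabla+A_\alpha$. The weight
$$g=\min\{n,\ \max(r,1+2|a|)^a\}$$
is bounded, is constant for $r\le1$, and satisfies $|\nabla g|\le g/2$. Test the equation for $u$ against $g^2u$. The contribution of $\Pi$, if present, is nonnegative. Hence
$$\|gf\|\,\|gu\|\ge\|g\mathcal Du\|^2-\|g\mathcal Du\|\,\|gu\|+\|gu\|^2\ge\tfrac12\big(\|g\mathcal Du\|^2+\|gu\|^2\big).$$
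Letting $n\to\infty$ proves the first claim.

Let $\chi(r)$ be smooth, equal to $0$ near $\{r\le1\}$ and to $1$ for $r\ge2$. Then $\chi$ maps the domain of $H_0$ into $H^2$, and $\chi\Pi=0$. By (H), $W=H\chi-\chi H_0$ is a first-order differential operator whose coefficients are $O(\rho^{-\beta})$ and supported in $r>1$. Since $S\chi-\chi S_0=-SWS_0$,
$$M=S(1-\chi)-(1-\chi)S_0-SWS_0 .$$
Each term maps $L^2_a$ boundedly to $L^2_{a+\beta}$. ∎

In particular,
$$M:L^2_{-\sigma}\to L^2_s\quad\text{and}\quad M:L^2_{-s}\to L^2_\sigma\quad\text{are bounded.}\tag{8}$$

For $\operatorname{Im}z>0$ consider the resolvent of $S$,
$$Q(z)=\big(S-(z+E)^{-1}\big)^{-1}=-(z+E)-(z+E)^2R(z),\tag{9}$$
and define $Q_0$ in the same way from $S_0$ and $R_0$. The second resolvent identity reads
$$Q=Q_0(1-MQ)=(1-QM)Q_0.\tag{10}$$
It shows that $1-MQ=(1+MQ_0)^{-1}$ and $1-QM=(1+Q_0M)^{-1}$. Inserting (10) in the first resolvent identity for $S$, and then using the one for $S_0$, gives
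$$Q(z)-Q(\zeta)=\big(1-Q(z)M\big)\big(Q_0(z)-Q_0(\zeta)\big)\big(1-MQ(\zeta)\big).\tag{11}$$

**Lemma 7.** *If $\lambda_0\ge0$ is regular, then $Q$ and $R$ extend continuously in $\mathcal B_\sigma$ to a half-disc at $\lambda_0$.*

*Proof.* Choose $a$ and $z_j\to\lambda_0$, with $\operatorname{Im}z_j>0$, such that $\|Q(z_j)\|_a$ is bounded. By (10), $Q=Q_0-Q_0MQ_0+Q_0MQMQ_0$. At the points $z_j$, Lemmas 5 and 6 therefore give
$$\|Q\|_\sigma\le C+C\|Q\|_{\beta-\sigma}\le C+C_n\|Q\|_a+2Cn^{2\sigma-\beta}\|Q\|_\sigma .$$
The second inequality comes from inserting $1=1_{r\le n}+1_{r>n}$ on both sides of $Q$. Since $2\sigma<\beta$, the last term can be absorbed for large $n$. So $\|Q(z_j)\|_\sigma$ is bounded.

On $L^2_\sigma$, the operators $1+MQ_0(z_j)$ thus have uniformly bounded inverses $1-MQ(z_j)$. Their norm limit $1+MQ_0(\lambda_0)$ is therefore invertible. Hence $Q=Q_0(1+MQ_0)^{-1}$ extends continuously, and so does $R$ by (9). ∎

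By Lemma 7 and (8), on this half-disc $1-MQ(z)$ is norm continuous on $L^2_s$ and on $L^2_\sigma$. Likewise $1-Q(z)M$ is norm continuous on $L^2_{-s}$ and on $L^2_{-\sigma}$. All the identities above extend to the half-disc by continuity.

*Proof of Theorem 1.* Take $\lambda_0=0$. Since $R$ is bounded in $\mathcal B_\sigma$ near $0$, the operator $H$ has no eigenvalues near $0$. So $Q(z)$ is self-adjoint for small $z<0$, and $Q(0)$ is symmetric. Put $\Omega=1-Q(0)M$. This operator is invertible on $L^2_{-s}$, and $\Omega^*=1-MQ(0)$.

By (9),
$$Q(z)-Q(0)=-E^2\big(R(z)-R(0)\big)+O(|z|),$$
and the same holds for $Q_0$ and $R_0$. Set $\zeta=0$ in (11), divide by $\omega(z)$, and apply Lemma 5. In $\mathcal B_s$ we obtain
$$\frac{R(z)-R(0)}{\omega(z)}\longrightarrow F_1:=\Omega\,G\,\Omega^*.\tag{12}$$
This is the required expansion, with $F_0=R(0)$ and $\psi_m=\Omega\xi_m$.

The $\psi_m$ are linearly independent because $\Omega$ is invertible, so they span the range of $F_1$. Expanding $HR(z)f=f+zR(z)f$ in the sense of distributions gives $HF_1=0$. Finally, if $\mu>0$, then $\psi_m-\phi_m=-Q(0)M\phi_m\in L^2_{-\sigma}$, and $\sigma$ may be taken arbitrarily close to $1$. ∎

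## 4. Proof of Corollary 3

**The gauge.** Let $B$ be as in [K]. The function $g(\theta)=\int_0^\infty B(r,\theta)\,r\,dr$ is smooth and has mean $\alpha$, so $\int_0^\theta(g-\alpha)$ is periodic. With $\chi$ as in the proof of Lemma 6, we correct the Poincaré gauge as in [K]:
$$A=(-x_2,x_1)\int_0^1B(tx)\,t\,dt-\nabla\Big(\chi(r)\int_0^\theta(g-\alpha)\Big).$$
Then $A$ is smooth, $\operatorname{curl}A=B$, and for $r\ge2$
$$A-A_\alpha=-(-x_2,x_1)\int_1^\infty B(tx)\,t\,dt .$$
Hence $\partial^\gamma(A-A_\alpha)=O(r^{-3-|\gamma|})$. So (H) holds with $\beta=3>2+\mu$, and $A$ satisfies the hypothesis of Theorem 2.

The bound on $\|R(\lambda+i0)\|_a$ assumed in [K] implies that $0$ is regular: use points just above small negative $\lambda$ in the resolvent set. Thus (1) and (2) follow from Theorems 1 and 2. They hold in every gauge, because gauge transformations are unitary and commute with $\rho$.

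**Zero is regular for $\widetilde H$ when $\alpha\ne0$.** This is the usual magnetic Hardy argument [W]. In the unit disc, $(i\nabla+\widetilde A)u=0$ forces $u\operatorname{curl}\widetilde A=\alpha u/r=0$. By Rellich's theorem, it follows that $\|u\|_{L^2(r<1)}\le C\|(i\nabla+\widetilde A)u\|$. Integration along rays and the diamagnetic inequality then give
$$\|\rho^{-2}u\|\le C\big(\|\nabla|u|\|+\|u\|_{L^2(r<1)}\big)\le C\|(i\nabla+\widetilde A)u\| .$$
So $\widetilde R(\lambda)=(\widetilde H-\lambda)^{-1}$ is bounded in $\mathcal B_2$ for $\lambda<0$. Theorem 1 applies to $\widetilde H$ and provides $G_0$ and $G_1$.

**Formula (3).** The operator $T$ has order one and coefficients $O(\rho^{-\beta})$. By Lemmas 6 and 7,
$$TR(z)=TS\big(1+(z+E)R(z)\big)$$
is norm continuous on $L^2_s$ up to $z=0$, and so is $T\widetilde R(z)$. The second resolvent identity therefore gives $1-TF_0=(1+TG_0)^{-1}$. The adjoint of this operator is $(1+G_0T)^{-1}$, where $G_0T$ means $(TG_0)^*$.

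For small $z,\zeta<0$, the analogues of (10) and (11) are
$$R(z)=(1-TR(z))^*\widetilde R(z),$$
$$R(z)-R(\zeta)=(1-TR(z))^*\big(\widetilde R(z)-\widetilde R(\zeta)\big)(1-TR(\zeta)).$$
Let $z\to0$ in the first identity. In the second, let $\zeta\to0$, divide by $\omega(z)$, and let $z\to0$. This yields (3). ∎

**Remark (the kernels of $G_0$ and $G_1$).** Since norm convergence is now known, these kernels can be computed in one channel at a time.

In channel $m$, let $v$ be the zero-energy radial solution for $\widetilde H$ that is regular at the origin. Let $y$ be the solution equal to $r^{-\nu}$ for $r\ge1$. They are independent because $|v|$ is strictly increasing. Normalise $v$ by $r(v'y-vy')=1$.

For $z<0$, the decaying solution is $K_\nu(\sqrt{-z}\,r)$ on $r\ge1$. Its logarithmic derivative at $r=1$ is $-\nu+\epsilon\,\omega(z)+o(|\omega(z)|)$, where
$$\epsilon=0\ \ (\nu>\mu),\qquad\epsilon=8\pi\mu^2c_\mu\ \ (\nu=\mu>0),\qquad\epsilon=2\ \ (\nu=0).$$
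So this solution is proportional to $y+\epsilon\,\omega v+o(|\omega|)$, locally uniformly in $r>0$. By the Sturm–Liouville formula, the kernels of $G_0$ and $G_1$ in this channel are $v(\min(r,r'))\,y(\max(r,r'))$ and $\epsilon\,v(r)v(r')$.

## 5. Proof of Theorem 2

We use two standard results. Both hold when $|\partial^\gamma A|\le C_\gamma\rho^{-1-|\gamma|}$ for all $\gamma$, and neither concerns the threshold.

**(LA) Limiting absorption** ([IS]; [Hö, §30.2]). Suppose $|V|\le C\rho^{-1-\varepsilon}$ for some $\varepsilon>0$, and $\lambda_0>0$ is not an eigenvalue of $H$. Then, for $a>1/2$, the norm $\|R(z)\|_a$ stays bounded as $z\to\lambda_0$ with $\operatorname{Im}z>0$.

**(HE) High-energy bounds** ([R, Theorem 5.1], also the high-energy input of [K]). Let $H_A=(i\nabla+A)^2$, with resolvent $R_A$. For every integer $j\ge0$ and every $a>j+\frac12$, the boundary values $R_A(\lambda\pm i0)$ exist and are $C^j$ in $\mathcal B_a$ for large $\lambda>0$, and
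$$\|\partial_\lambda^jR_A(\lambda\pm i0)\|_a=O(\lambda^{-(j+1)/2}).$$

### A Wiener lemma

Write $\hat u(\lambda)=\int e^{it\lambda}u(t)\,dt$. Let $\mathcal W$ be the space of strongly measurable functions $u:\mathbb R\to\mathcal B_\sigma$, modulo null sets, such that
$$|u|_1=\int\|u(t)\|_\sigma\,dt<\infty,\qquad|u|_w=\sup_t\frac{\|u(t)\|_s}{w(t)}<\infty,$$
and such that $Lu=\lim_{t\to+\infty}u(t)/w(t)$ exists in $\mathcal B_s$. This is a Banach space, and $L$ is continuous on it. We also write $L\hat u$ for $Lu$.

A function of $\lambda$ is *of class $\mathcal W$ at* $\lambda_0\in\mathbb R\cup\{\infty\}$ if it agrees near $\lambda_0$ with an element of $\widehat{\mathcal W}$. "Near $\infty$" means for large $|\lambda|$.

Call an operator $N$ *admissible* if it has the two mapping properties in (8), and let $\|N\|$ be the larger of the two norms. The operators $M$, $V$ and $\Pi$ are admissible.

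Fix a Schwartz function $h$ with $\hat h\in C_c^\infty(-1,1)$ and $\hat h=1$ near $0$. Put $h_\varepsilon(t)=\varepsilon h(\varepsilon t)$.

**Lemma 8.** *Let $N$ be admissible and let $u,v\in\mathcal W$.*

*(a) $\hat uN\hat v\in\widehat{\mathcal W}$, and $L(\hat uN\hat v)=(Lu)N\hat v(0)+\hat u(0)N(Lv)$.*

*(b) If $\|N\|\,|u|_1<1$, then $\hat u(1+N\hat u)^{-1}\in\widehat{\mathcal W}$. If also $\hat u(0)=0$, then $L\big(\hat u(1+N\hat u)^{-1}\big)=Lu$.*

*(c) If $\hat u(\lambda_0)=0$ at some $\lambda_0\in\mathbb R$, then $\hat u(1+N\hat u)^{-1}$ agrees near $\lambda_0$ with some $F\in\widehat{\mathcal W}$. If $\lambda_0=0$, then $LF=Lu$.*

*The same statements hold for scalar functions, and (a) holds for a scalar function times an operator-valued one.*

*Proof.* The product $\hat u_1N\hat u_2\cdots N\hat u_n$ is the transform of the convolution
$$\int_{t_1+\dots+t_n=t}u_1(t_1)Nu_2(t_2)\cdots Nu_n(t_n).$$
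The $|\cdot|_1$ norm of this convolution is at most $\|N\|^{n-1}\prod_j|u_j|_1$.

Split the domain according to which $|t_j|$ is largest, so that $|t_j|\ge|t|/n$. Estimate that factor in $\mathcal B_s$ and all the others in $\mathcal B_\sigma$, as admissibility allows. Since $w(t/n)\le n^3w(t)$, the $|\cdot|_w$ norm is at most
$$n^3\|N\|^{n-1}\sum_j|u_j|_w\prod_{i\ne j}|u_i|_1 .$$
For $n=2$, dominated convergence on the two parts of the domain gives the formula in (a), because $w(t-\tau)/w(t)\to1$ for fixed $\tau$.

The two bounds show that $\sum_{n\ge0}\hat u(-N\hat u)^n$ converges in $\widehat{\mathcal W}$ when $\|N\|\,|u|_1<1$. If $\hat u(0)=0$, then by (a) only the first term contributes to $L$. This proves (b). The proofs with scalar factors are identical.

For (c), let $u_\varepsilon=(e^{-i\lambda_0t}h_\varepsilon)*u$. Then $u_\varepsilon\in\mathcal W$ and $\hat u_\varepsilon=\hat u$ near $\lambda_0$. If $\lambda_0=0$, then $Lu_\varepsilon=Lu$ by (a). Since $\hat u(\lambda_0)=0$,
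$$u_\varepsilon(t)=\int\big(h_\varepsilon(t-\tau)-h_\varepsilon(t)\big)e^{-i\lambda_0(t-\tau)}u(\tau)\,d\tau .$$
Hence
$$|u_\varepsilon|_1\le\int\|h(\cdot-\varepsilon\tau)-h\|_{L^1}\,\|u(\tau)\|_\sigma\,d\tau\to0\qquad(\varepsilon\to0).$$
Now apply (b) to $u_\varepsilon$. ∎

By (a), multiplication by a function $f\in C_c^\infty(\mathbb R)$ preserves $\widehat{\mathcal W}$ and multiplies $L$ by $f(0)$. So $L$ depends only on the germ at $0$. By a partition of unity, a function of class $\mathcal W$ at every point of $\mathbb R\cup\{\infty\}$ belongs to $\widehat{\mathcal W}$. Smooth $\mathcal B_\sigma$-valued functions are of class $\mathcal W$ at finite points, with $L=0$.

We need one more observation.

(∗) *Let $P$ be self-adjoint, and let $g$ be a bounded Borel function with compact support. Then $g(P)(P-\lambda)^{-1}$ is of class $\mathcal W$ at $\infty$.*

Indeed, $q=i(1_{t>0}-h*1_{t>0})$ is bounded and rapidly decreasing, and $\hat q(\lambda)=-1/\lambda$ for $|\lambda|\ge1$. So the function $q(t)e^{-itP}g(P)$ has the required transform for large $|\lambda|$. Note that it is norm continuous for $t\ne0$.

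### Step 1. The reference resolvent

We show that $R_0$ is of class $\mathcal W$ at $\lambda_0$, and that $LR_0=ik_\mu G$ when $\lambda_0=0$.

For $\mu>0$ this is Lemma 4, since $\kappa=ik_\mu c_\mu$.

Let $\mu=0$. By the description of $Y$ after (6), the functions $Y$, $b$ and $Z$ are of class $\mathcal W$ at every finite point, with $L=0$. This settles the case $\lambda_0>0$, where $\ell$ is smooth.

For $\lambda_0=0$, put $p=-i\lambda$. By (5),
$$\frac{p-1}{\log p}=\int_0^1p^\eta\,d\eta=\int_0^\infty(e^{-pt}-1)\,g(t)\,dt,\qquad g(t)=\int_0^1\frac{t^{-1-\eta}}{\Gamma(-\eta)}\,d\eta .$$
Fubini's theorem applies because $|1/\Gamma(-\eta)|\le C\eta(1-\eta)$. Up to an entire function, the $t$-integral is the transform of $1_{t>1}\,g$. Since $1/\Gamma(-\eta)=-\eta+O(\eta^2)$, we have $g(t)\sim-w(t)$ as $t\to\infty$.

Thus $1/\log p$ is of class $\mathcal W$ at $0$ with $L=1$, and so $L(1/\ell)=-4\pi$. Both $1/\ell$ and $b/\ell$ vanish at $0$. By Lemma 8(a) and (c),
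$$\frac1d=\frac1\ell-\frac1\ell\cdot\frac{b/\ell}{1+b/\ell}$$
is of class $\mathcal W$ at $0$, with $L(1/d)=-4\pi$. Now (7) and Lemma 8(a) show that $R_0$ is of class $\mathcal W$ at $0$, and
$$LR_0=4\pi Z(0)\Pi Z(0)=G=ik_0G .$$

### Step 2. Finite energies

Every $\lambda_0\ge0$ is regular, by hypothesis or by (LA). Put
$$X=Q-Q(\lambda_0),\qquad D=Q_0-Q_0(\lambda_0),\qquad\Omega=1-Q(\lambda_0)M,\qquad\Omega'=1-MQ(\lambda_0).$$
Identity (11) says that $X=(\Omega-XM)D\,\Omega'$. Near $\lambda_0$ the norm $\|D\|_\sigma$ is small, and iteration gives
$$X=\Omega\,D(1+ND)^{-1}\,\Omega',\qquad N=\Omega'M .$$
By the mapping properties noted after Lemma 7, $N$ is admissible and $u\mapsto\Omega u\Omega'$ preserves $\mathcal W$. By Step 1, Lemma 8(c) and (9), $R(\lambda+i0)$ is of class $\mathcal W$ at $\lambda_0$. At $\lambda_0=0$, using (12), we obtain
$$LR=\Omega\,(LR_0)\,\Omega^*=ik_\mu F_1.\tag{13}$$

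### Step 3. Infinite energy

Fix an integer $n\ge\max(2,s)$ so large that
$$\frac{\sigma n}{n+1}>1,\qquad\frac{sn}{n+1}>1+\mu .$$
Let $f$ be smooth, equal to $1$ near $+\infty$, and supported where (HE) applies for all $j\le n$. Put $U_f(t)=e^{-itH_A}f(H_A)$.

By Stone's formula, (HE) and $n$ integrations by parts, $t^nU_f(t)$ is bounded and norm continuous in $\mathcal B_{n+1}$. The three-lines theorem gives $\|K\|_{\vartheta a}\le\|K\|_0^{1-\vartheta}\|K\|_a^\vartheta$ for any bounded $K$ and $0\le\vartheta\le1$. Hence, for $a=\sigma$ and $a=s$,
$$\|U_f(t)\|_a\le C(1+|t|)^{-an/(n+1)},$$
and $U_f$ is norm continuous in $\mathcal B_\sigma$ for $t\ne0$. Thus $i1_{t>0}U_f\in\mathcal W$, and its transform is $f(H_A)R_A(\lambda+i0)$.

Since $H_A\ge0$, observation (∗) applies to $(1-f)(H_A)R_A$. So $R_A(\lambda+i0)=\hat u(\lambda)$ for large $|\lambda|$, where $u\in\mathcal W$ is norm continuous for $t\neq0$. In particular $u$ is Bochner integrable in $\mathcal B_\sigma$, and therefore
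$$|u-h_\Lambda*u|_1\to0\qquad(\Lambda\to\infty).$$
The transform of $u-h_\Lambda*u$ equals $\hat u$ for $|\lambda|\ge\Lambda$. For large $\Lambda$, apply Lemma 8(b) to this function with $N=V$. It follows that $R=R_A(1+VR_A)^{-1}$ is continuous in $\mathcal B_\sigma$ up to the real axis for large $|\lambda|$, and is of class $\mathcal W$ at $\infty$.

### Step 4. Conclusion

The negative spectrum of $H$ is a compact subset of $(-\infty,0)$, as seen in the proof of Theorem 1. Hence $R(\lambda)(1-P_c)$ is smooth near $[0,\infty)$, and it is of class $\mathcal W$ at $\infty$ by (∗). Also, $R(\lambda)P_c$ is smooth for $\lambda<0$.

Together with Steps 2 and 3, this shows that $R(\lambda+i0)P_c$ is of class $\mathcal W$ at every point of $\mathbb R\cup\{\infty\}$. So it equals $\hat v$ for some $v\in\mathcal W$, and $Lv=ik_\mu F_1$ by (13).

On the other hand, $R(\lambda+i\varepsilon)P_c$ is the transform of $i1_{t>0}e^{-\varepsilon t}e^{-itH}P_c$, and it converges to $\hat v$ locally uniformly as $\varepsilon\to0$. Uniqueness of the Fourier transform of tempered distributions gives $v(t)=ie^{-itH}P_c$ for almost every $t>0$. Therefore
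$$\|e^{-itH}P_c-k_\mu w(t)F_1\|_s=o(w(t))$$
as $t\to+\infty$ outside a null set. Strong continuity of $e^{-itH}$ removes the null set. This proves Theorem 2. ∎
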